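\documentclass[aps,pre,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{bbm}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}{\mathbbm{1}}

\begin{document}
\title{Quantum fluctuation theorems and measurements with memory during the force protocol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sequences of $k$ generalized measurements that interrupt a force protocol are studied for an apparatus with an arbitrary finite-dimensional quantum memory. Necessary and sufficient conditions for the Jarzynski equality and for the Crooks relation are obtained. They extend those found for a single measurement by Watanabe {\it et al.} [Phys. Rev. E {\bf 89}, 032114 (2014)]. If the driven system contains at least one qubit besides the measured part, the two theorems are equivalent: either holds for all protocols precisely when the apparatus is also normalized in the reversed order of time. The largest exponential work average over all environments and protocols equals the best constant in a one-sided Crooks relation. As a consequence, the worst violations of the two theorems determine each other up to a factor of three, for any dimension and any $k$. The equivalence is lost if the measurements act on the entire system. For every dimension $d\geq2$ and every $k\geq2$ we construct an apparatus that obeys the Jarzynski equality for all protocols, while the best of all backward apparatuses misses the Crooks relation by a total variation distance of exactly $(1-1/d)(1-d^{1-k})$. This is close to the extreme, since no apparatus obeying the Jarzynski equality exceeds $(1-1/d)(1-d^{-2k})$.
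\end{abstract}
\maketitle

\section{Introduction}

The Jarzynski equality \cite{J} and the Crooks relation \cite{C} constrain the work done on a system that is driven out of thermal equilibrium, however fast the driving is. Both hold for closed quantum systems when work is defined by projective energy measurements at the beginning and at the end of the force protocol \cite{K,T,TLH}. They hold for open systems if the environment is included in the Hamiltonian description \cite{CTH09}. For reviews see Refs.~\cite{EHM,CHT11}.

The two theorems make different demands. The Jarzynski equality concerns a single experiment. The Crooks relation asserts in addition that there is a second, backward experiment, whose work statistics is an exponentially reweighted copy of the forward one. For Hamiltonian dynamics this experiment is supplied by microreversibility. If the protocol is interrupted by measurements, one also needs an apparatus to use in the backward experiment, and it is not obvious that one exists.

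Projective intervening measurements leave both theorems intact \cite{CTH10}. For generalized measurements, and for quantum channels in general, the relevant property is unitality \cite{MT,R,ALMZ}. Watanabe {\it et al.} \cite{W} proved that a single intervening measurement preserves the Jarzynski equality for all protocols if and only if it is unital. In that case the time-reversed adjoint measurement operators yield the Crooks relation. They conjectured a description of all other admissible backward operators, and they showed that repetitions of a unital measurement obey a detailed fluctuation theorem.

All of this assumes that each measurement starts afresh. The assumption fails if a meter is used twice without being reset, if a measurement is selected according to an earlier result, or if the apparatus retains quantum coherence. Modified fluctuation relations, containing information terms or redefined entropy productions, are available for feedback control \cite{SU,MT,PP} and for multitime processes \cite{H}. Here we ask when the {\it unmodified} theorems hold for an apparatus with memory, and by how much they can fail.

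We use the theory of quantum combs \cite{GW,CDP}. Combs that are normalized in both directions of time are known from time-symmetric formulations of quantum theory \cite{Hardy}. The closest results to ours are due to Gour \cite{G} and to Milz {\it et al.} \cite{Milz}. They characterize transformations of channels that preserve unital or Gibbs-preserving maps under arbitrary ancillary extensions, for one slot and for arbitrary higher-order maps, respectively. We claim no novelty for this type of condition. Transformations of unital channels, and the impossibility of exchanging input and output of an unknown unitary, are treated in Refs.~\cite{CE,CL,A}.

We add three results. First, Hamiltonian driving and one unobserved qubit already force normalization in both directions, for any number of measurements, and thereby make the Jarzynski equality equivalent to the Crooks relation. Second, this equivalence is stable, with constants that depend on neither the dimension nor the number of measurements. Third, the qubit cannot be dispensed with. Without it the Jarzynski equality can hold exactly while the Crooks relation fails almost maximally for {\it every} backward apparatus.

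Measurements with memory are described in Sec.~\ref{GM} and the resulting work statistics in Sec.~\ref{WS}. Section~\ref{FT} treats the fluctuation theorems when part of the system is measured, and Sec.~\ref{ES} when all of it is. Conclusions are drawn in Sec.~\ref{Con}. The necessity and optimality proofs are given in Appendices~\ref{A1}--\ref{A4}.

\section{Generalized measurements with memory}\label{GM}

All Hilbert spaces are finite dimensional. The measured system $S$ has dimension $d\geq2$. The {\it apparatus} has a memory $K$, which starts in a state $\mu_0$ uncorrelated with anything else. At the times $t_1<\dots<t_k$ it acts on $S$ and $K$ with finitely many measurement operators $M^{(j)}_y$ satisfying
\begin{equation}
\sum_y M^{(j)\dagger}_yM^{(j)}_y=\one\:,\qquad j=1,\dots,k\:.
\label{norm}
\end{equation}
After the last step it displays a {\it record} $x$, which is a prescribed function of the results $y_1,\dots,y_k$. A constant function describes nonselective measurements. Adaptive measurements are included, since results can be stored in $K$.

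For operators $A,A'$ on $S$ we define a map on the memory by
\begin{equation}
\mathcal{T}^{(j)}_y[A,A']\,\mu=\Tr_S\,(A'\otimes\one)M^{(j)}_y(A\otimes\mu)M^{(j)\dagger}_y\:.
\label{Tj}
\end{equation}
Let $I_j$ and $O_j$ be copies of the Hilbert space of $S$, standing for the input and the output of step $j$. For an operator $X$ on $I_1\otimes O_1\otimes\dots\otimes I_k\otimes O_k$ and a {\it string} $\mathbf{A}=(A_1,A'_1,\dots,A_k,A'_k)$ we write
\begin{equation}
c_X(\mathbf{A})=\Tr\,X\bigotimes_{j=1}^k\big(A_j^T\otimes A'_j\big)\:.
\label{cX}
\end{equation}
Transposition refers to a fixed basis $|i\rangle$, $i=0,\dots,d-1$. The {\it process operator} $C_x\geq0$ of the apparatus is its Choi operator, defined by
\begin{equation}
c_{C_x}(\mathbf{A})=\sum_{y\to x}\Tr_K\,\mathcal{T}^{(k)}_{y_k}[A_k,A'_k]\cdots\mathcal{T}^{(1)}_{y_1}[A_1,A'_1]\,\mu_0\:.
\label{Cx}
\end{equation}
The sum runs over all sequences of results that give the record $x$. We put $C=\sum_xC_x$.

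We rely on the following realization theorem \cite{GW,CDP}. Positive operators $C_x$ are the process operators of some apparatus if and only if
\begin{equation}
\Tr_{O_j}C^{\leq j}=C^{\leq j-1}\otimes\one_{I_j}\:,\qquad C^{\leq0}=1\:,
\label{fn}
\end{equation}
for $j=1,\dots,k$. Here $C^{\leq j}$ is $d^{\,j-k}$ times the trace of $C$ over the spaces of all steps after $j$.

A {\it backward apparatus} is any apparatus of the same kind, with a memory of any finite size and the same set of records, whose steps are labeled $k,\dots,1$ in their temporal order. Its step $j$ is assigned the input $O_j$ and the output $I_j$. By the same theorem, positive operators $\tilde C_x$ belong to a backward apparatus if and only if their sum $Q$ satisfies
\begin{equation}
\Tr_{I_j}Q^{\geq j}=\one_{O_j}\otimes Q^{\geq j+1}\:,\qquad Q^{\geq k+1}=1\:,
\label{bn}
\end{equation}
where $Q^{\geq j}$ is $d^{\,1-j}$ times the trace of $Q$ over the spaces of all steps with labels below $j$. We call such a $Q$ {\it backward normalized}. Equation~(\ref{bn}) is equivalent to $\Tr Q=d^k$ together with
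\begin{equation}
c_Q(\one,\dots,\one,A'_j,A_{j+1},\dots,A'_k)=0
\label{bs}
\end{equation}
for all $j$, all traceless $A'_j$, and arbitrary subsequent entries. The simplest example is $Q_0=d^{-k}\one$, which replaces every input by the maximally mixed state.

\section{Work statistics with intervening measurements}\label{WS}

The driven system consists of $S$ and of a part $B$, of dimension $d_B$, on which the apparatus does not act. One may think of $B$ as an environment or as further degrees of freedom. The case $d_B=1$ is allowed. A force protocol $\Lambda$ changes the Hamiltonian of $S$ and $B$ from $H_0$ at time $t_0=0$ to $H_\tau$ at time $t_{k+1}=\tau$. We denote the propagator from $t_l$ to $t_{l+1}$ by $U_l$. The protocol enters only through $H_0$, $H_\tau$, and $U_0,\dots,U_k$. Any choice of these can be realized by a suitable time-dependent Hamiltonian. As in Ref.~\cite{W}, the apparatus is {\it universal}: it does not depend on the protocol, and neither does the backward apparatus.

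Let $|n\rangle$ and $|m\rangle$ be orthonormal eigenvectors of $H_0$ and $H_\tau$, with energies $e_n(0)$ and $e_m(\tau)$. Let $\rho(0)$ and $\rho(\tau)$ be the canonical states at inverse temperature $\beta>0$, with weights $p_n(0)$ and $p_m(\tau)$ and free energy difference $\Delta F$. The work is $w=e_m(\tau)-e_n(0)$. We define a vector $|r_{mn}\rangle$ by
\begin{equation}
\begin{split}
\langle r_{mn}|i_1o_1\dots i_ko_k\rangle&=\langle m|U_k|o_k\rangle\langle i_k|U_{k-1}|o_{k-1}\rangle\\
&\quad\times\cdots\langle i_2|U_1|o_1\rangle\langle i_1|U_0|n\rangle\:,
\end{split}
\label{r}
\end{equation}
where $|i_j\rangle$ and $|o_j\rangle$ are basis vectors of $S$, so that the inner factors are operators on $B$. Inserting these bases before and after each measurement shows that the probability of $m$ and $x$, given $n$, is $\langle r_{mn}|C_x|r_{mn}\rangle$. The joint probability density function (PDF) of work and record is therefore
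\begin{equation}
p_\Lambda(w,x)=\sum_{m,n}\delta_{mn}(w)\,\langle r_{mn}|C_x|r_{mn}\rangle\,p_n(0)\:,
\label{pf}
\end{equation}
with $\delta_{mn}(w)=\delta(w-e_m(\tau)+e_n(0))$.

The backward protocol $\bar\Lambda$ starts in the canonical state of $\theta H_\tau\theta^\dagger$, where $\theta$ is the time-reversal operator. Its propagators are $\theta U_k^\dagger\theta^\dagger,\dots,\theta U_0^\dagger\theta^\dagger$ \cite{CHT11}. The operator $\theta$ is complex conjugation followed by a product of unitaries on $S$ and $B$. These unitaries only change the basis in which the backward experiment is described. We may thus take the backward propagators to be $U_l^T$ and the backward eigenvectors to be the complex conjugates $|\bar m\rangle$ and $|\bar n\rangle$.

The expression (\ref{r}) is a number and hence equals its transpose. The same vector therefore describes the backward protocol, and
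\begin{equation}
p_{\bar\Lambda}(-w,x)=\sum_{m,n}\delta_{mn}(w)\,\langle r_{mn}|\tilde C_x|r_{mn}\rangle\,p_m(\tau)\:.
\label{pb}
\end{equation}
This is to be compared with the reweighted forward PDF
\begin{equation}
\begin{split}
q_\Lambda(w,x)&\equiv e^{-\beta(w-\Delta F)}p_\Lambda(w,x)\\
&=\sum_{m,n}\delta_{mn}(w)\,\langle r_{mn}|C_x|r_{mn}\rangle\,p_m(\tau)\:.
\end{split}
\label{q}
\end{equation}

\section{Fluctuation theorems}\label{FT}

In Secs.~\ref{JEQ} and \ref{CRE} we assume $d_B\geq2$. The temperature and the Hamiltonians $H_0$ and $H_\tau$ are fixed, and neither Hamiltonian is a multiple of the identity. ``All protocols'' then means all $U_0,\dots,U_k$.

\subsection{Jarzynski equality}\label{JEQ}

Let $\Phi$ be the nonselective channel that takes $S$ and $B$ from just before $t_1$ to just after $t_k$. It depends on $U_1,\dots,U_{k-1}$. By Eq.~(\ref{q}),
\begin{equation}
\gamma_\Lambda\equiv\langle e^{-\beta(w-\Delta F)}\rangle=\Tr\,\rho(\tau)\,U_k\Phi(\one)U_k^\dagger\:.
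\label{gam}
\end{equation}
The Jarzynski equality states that $\gamma_\Lambda=1$. We call an apparatus {\it reversible} if $C$, which always satisfies Eq.~(\ref{fn}), also satisfies Eq.~(\ref{bn}).

{\it The Jarzynski equality holds for all protocols if and only if the apparatus is reversible.} For a reversible apparatus the operators $C_x$ also belong to a backward apparatus. Then $q_\Lambda$ is a normalized PDF by Eq.~(\ref{pb}), and $\gamma_\Lambda=1$. This holds for every $B$, all Hamiltonians, and all temperatures. The converse is proved in Appendix~\ref{A1}. It needs no more than $d_B=2$, however large $d$ and $k$ are.

The average $\gamma_\Lambda$ is a real analytic function on the connected manifold of all $(U_0,\dots,U_k)$. An irreversible apparatus therefore violates the equality for all propagators outside a set of measure zero. In particular, the conclusion can be drawn from an arbitrarily small open set of propagators.

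Reversibility can be tested directly on the measurement operators. Suppose that every step is fed with the maximally mixed state. The state of system and memory after step $j$ is then
\begin{equation}
\chi_j=\sum_yM^{(j)}_y\Big(\frac{\one}{d}\otimes\mu_{j-1}\Big)M^{(j)\dagger}_y\:,\quad\mu_j=\Tr_S\chi_j\:.
\label{chi}
\end{equation}
Let $\mathcal{O}_k$ consist of the multiples of $\one_K$. Recursively, let $\mathcal{O}_{j-1}$ be the span of the operators
\begin{equation}
\Tr_S\,(A\otimes\one)\sum_yM^{(j)\dagger}_y(A'\otimes O)M^{(j)}_y
\label{Oj}
\end{equation}
with arbitrary $A,A'$ and $O\in\mathcal{O}_j$. Thus $\mathcal{O}_j$ comprises those memory observables that can influence the system after step $j$. By Eq.~(\ref{Cx}), the left-hand side of Eq.~(\ref{bs}) for $Q=C$ equals $d^{\,j}\Tr(A'_j\otimes O)\chi_j$, where $O$ ranges over a spanning set of $\mathcal{O}_j$. The apparatus is therefore reversible if and only if
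\begin{equation}
\Tr\,(A'\otimes O)\chi_j=0
\label{crit}
\end{equation}
for all $j$, all traceless $A'$, and all $O\in\mathcal{O}_j$. In words, the system must leave each step maximally mixed and uncorrelated with every memory observable that is used later. Although $C$ acts on a space of dimension $d^{2k}$, each $\mathcal{O}_j$ has dimension at most $(\dim K)^2$.

Without memory, Eq.~(\ref{crit}) reduces to $\sum_yM^{(j)}_yM^{(j)\dagger}_y=\one$, the condition of Ref.~\cite{W}. With memory, it is not enough that each measurement be unital. Suppose that a projective measurement in the basis $|y\rangle$ is followed by a second measurement chosen according to $y$, with nonselective Choi operator $J_y$. Then $\Tr_{I_1}C=\sum_y|y\rangle\langle y|\otimes J_y$, and Eq.~(\ref{bn}) requires all $J_y$ to coincide. Choosing between two different projective measurements thus violates the Jarzynski equality, even though the force is not subject to feedback.

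\subsection{Crooks relation}\label{CRE}

The Crooks relation reads
\begin{equation}
p_\Lambda(w,x)=e^{\beta(w-\Delta F)}p_{\bar\Lambda}(-w,x)\:.
\label{CR}
\end{equation}
{\it It holds for all protocols if and only if}
\begin{equation}
\tilde C_x=C_x\quad\text{for all }x\:.
\label{CC}
\end{equation}
Sufficiency is read off from Eqs.~(\ref{pb}) and (\ref{q}), and necessity is proved in Appendix~\ref{A2}. By the realization theorem, Eq.~(\ref{CC}) can be met exactly when the apparatus is reversible.

Hence the Jarzynski equality, the existence of a backward apparatus obeying the nonselective Crooks relation, and the existence of one obeying Eq.~(\ref{CR}) for the full record are all equivalent. Under Eq.~(\ref{CC}) the individual terms of Eqs.~(\ref{pb}) and (\ref{q}) agree, which is the detailed fluctuation theorem. Note that the backward apparatus displays its record at the end. It need not disclose $y_k$ first.

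The backward apparatus takes a simple form if $\chi_j=\one\otimes\mu_j/d$ with invertible $\mu_j$ for all $j$. One starts the memory in $\mu_k^T$ and uses
\begin{equation}
\tilde M^{(j)}_y=\big(\mu_j^{-1/2}M^{(j)}_y\mu_{j-1}^{1/2}\big)^T\:,
\label{petz}
\end{equation}
which is the operator reversal of Ref.~\cite{C08}. These operators are normalized by Eq.~(\ref{chi}). The intermediate powers of $\mu_j$ cancel in their product, which gives Eq.~(\ref{CC}).

For $k=1$, Eq.~(\ref{CC}) is necessary also when $d_B=1$, and its proof applies equally to a continuous pointer variable $y$. In the nonselective case without memory, it says that the matrix elements of $\tilde M_y$ and those of $M^T_y=\theta M_y^\dagger\theta^\dagger$, regarded as functions of $y$, have the same Gram matrix. A unitary operator on the square-integrable functions of $y$ therefore maps one set onto the other. This is the familiar unitary freedom of Kraus operators. For finite $d$ it confirms the conjecture in Sec.~IV~B of Ref.~\cite{W}. In the selective case only a $y$-dependent phase remains free.

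\subsection{Size of the violations}\label{SV}

We now let $B$, $H_0$, and $H_\tau$ vary as well, and put $\Gamma=\sup_\Lambda\gamma_\Lambda$. In the language of feedback control \cite{SU}, this is the largest efficacy that the apparatus can attain. It is given by
\begin{equation}
\Gamma=\min\{g\,|\,C\leq gQ,\ Q\geq0\text{ backward normalized}\}\:.
\label{Gam}
\end{equation}
Indeed, $C\leq gQ$ implies $\gamma_\Lambda\leq g$ by Eqs.~(\ref{pb}) and (\ref{q}). Appendix~\ref{A3} shows that the minimum is approached by actual protocols. Taking traces gives $\Gamma\geq1$, with equality only for $C=Q$, that is, for a reversible apparatus.

Let $Q$ be a minimizer. Put $\tilde C_x=C_x/\Gamma$, and add the positive operator $Q-C/\Gamma$ to one of these operators. This defines a backward apparatus with $C_x\leq\Gamma\tilde C_x$. Consequently
\begin{equation}
p_\Lambda(w,x)\leq\Gamma\,e^{\beta(w-\Delta F)}p_{\bar\Lambda}(-w,x)
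\label{CI}
\end{equation}
for all environments and protocols. No backward apparatus achieves a smaller constant, as one sees by integrating $e^{-\beta(w-\Delta F)}$ times Eq.~(\ref{CI}). Thus {\it the largest exponential work average is the best constant in the one-sided Crooks relation.}

We measure the violation of the Crooks relation by the total variation distance
\begin{equation}
\nu_\Lambda=\frac12\sum_x\int dw\,\big|q_\Lambda(w,x)-p_{\bar\Lambda}(-w,x)\big|\:.
\label{nuL}
\end{equation}
Let $\nu$ be the infimum of $\sup_\Lambda\nu_\Lambda$ over all backward apparatuses, and let $\epsilon=\sup_\Lambda|\gamma_\Lambda-1|$. Then
\begin{equation}
\epsilon\leq2\nu\leq3\epsilon\:.
\label{stab}
\end{equation}
The first inequality holds because the difference in Eq.~(\ref{nuL}) has total mass $\gamma_\Lambda-1$. For the second we use the apparatus of Eq.~(\ref{CI}). The positive part of the difference then has mass at most $\Gamma-1$, so that $2\nu_\Lambda\leq2(\Gamma-1)-(\gamma_\Lambda-1)\leq3\epsilon$.

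\section{Measurements on the entire system}\label{ES}

We turn to $d_B=1$, where the apparatus has access to everything that is driven. We call a string {\it paired} if each of its entries is either $\one$ or traceless and if, for $l=1,\dots,k-1$, the entries $A'_l$ and $A_{l+1}$ are of the same kind. Let $\mathcal{P}$ be the Hilbert-Schmidt orthogonal projection onto the span of the operators $\bigotimes_j(A_j^T\otimes A'_j)$ formed with paired strings. Appendices~\ref{A1} and \ref{A2} establish the following conditions, with $\beta$, $H_0$, and $H_\tau$ fixed as in Sec.~\ref{FT}. The Jarzynski equality holds for all protocols if and only if
\begin{equation}
c_{C-Q_0}(\mathbf{A})=0\quad\text{for all paired $\mathbf{A}$ with }A_1=\one\:.
\label{J1}
\end{equation}
The Crooks relation holds for all protocols if and only if
\begin{equation}
\mathcal{P}\tilde C_x=\mathcal{P}C_x\quad\text{for all }x\:.
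\label{C1}
\end{equation}

In the rest of this section the measurements are nonselective. Keeping a record can only increase $\nu_\Lambda$. We write $\nu_1$ for the quantity $\nu$ with the supremum restricted to $d_B=1$.

Without memory, Eq.~(\ref{J1}) implies that Eq.~(\ref{C1}) can be met. In this case $c_C$ is a product of one factor per step. By trace preservation, a factor vanishes if $A_j$ is traceless and $A'_j=\one$. So only the string of identities and the completely traceless strings can contribute to $\mathcal{P}C$. If the latter all give zero, $\tilde C=Q_0$ solves Eq.~(\ref{C1}). Otherwise, apply Eq.~(\ref{J1}) to strings that consist of identities up to $A_j$ and of traceless entries from $A'_j$ on. This shows that every step is unital, and $\tilde C=C$ is a solution.

\subsection{Jarzynski equality without Crooks relation}\label{SEP}

Memory changes this conclusion as soon as $k\geq2$. Take a $d$-level memory that starts in $|0\rangle$, put $\omega=e^{2\pi i/d}$, and let labels be added modulo $d$. We choose
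\begin{align}
M^{(1)}&=\sum_{i,a}|i\rangle\langle i|\otimes|a+i\rangle\langle a|\:,\nonumber\\
M^{(j)}_y&=\sum_i\omega^{-yi}\,|i\rangle\langle y|\otimes|i\rangle\langle i|\:,\quad1<j<k\:,\label{ex}\\
M^{(k)}_y&=\sum_i\omega^{-yi}\,|i\rangle\langle y|\otimes|0\rangle\langle i|\:.\nonumber
\end{align}
The first step is a von Neumann premeasurement, which copies the label $i$ coherently into the memory. Every later step measures the system sharply in the same basis, with result $y$, and restores the stored label with a $y$-dependent phase. The last step also clears the memory.

The Kraus operators of $\Phi$ are diagonal,
\begin{equation}
L_y=\sum_i|i\rangle\langle i|\prod_{l=1}^{k-1}\omega^{-y_{l+1}i}\langle y_{l+1}|U_l|i\rangle\:.
\label{Ly}
\end{equation}
Hence $\sum_yL_yL_y^\dagger=\sum_yL_y^\dagger L_y=\one$. By Eq.~(\ref{gam}), {\it the Jarzynski equality holds for all protocols, Hamiltonians, and temperatures.} Nevertheless,
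\begin{equation}
\nu_1=\Big(1-\frac1d\Big)\Big(1-\frac1{d^{\,k-1}}\Big)\:.
\label{main}
\end{equation}
For two measurements on a qubit this is $1/4$.

Both bounds that make up Eq.~(\ref{main}) are proved in Appendix~\ref{A4}. The lower bound uses a family of cyclic protocols for which the forward work is zero with certainty. The Crooks relation would require the same of the backward work. Yet every backward apparatus yields nonzero work, with at least the probability (\ref{main}), for some member of the family.

The reason is that the propagators imprint phases on the stored label. The transposed propagators supply the same phases only in the form of a quantum state. The backward apparatus would have to convert this state into a phase gate, which cannot be done with certainty. This is the obstruction known from programmable quantum gates \cite{NC,VMC}.

According to Sec.~\ref{JEQ}, the apparatus (\ref{ex}) must violate the Jarzynski equality once there is an unobserved part. For example, let $k=2$ and $d_B=d$, and let $U_1$ exchange $S$ and $B$. Then $\Phi(\one)=d\sum_i|ii\rangle\langle ii|$, and $\gamma_\Lambda$ can be made arbitrarily close to $d$.

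\subsection{Largest possible violation}

The value (\ref{main}) is nearly extremal. {\it Every} apparatus that obeys the Jarzynski equality for all protocols with $d_B=1$ satisfies
\begin{equation}
\nu_1\leq\Big(1-\frac1d\Big)\Big(1-\frac1{d^{\,2k}}\Big)\:.
\label{ceil}
\end{equation}
To see this, put $\eta=d^{-2k}$ and
\begin{equation}
\tilde C=Q_0+\eta\,\mathcal{P}(C-Q_0)\:.
\label{Cc}
\end{equation}
The operator $C-Q_0$ is the traceless part of $C$. The Hilbert-Schmidt norm of $\mathcal{P}(C-Q_0)$ is thus at most that of $C$, which is at most $\Tr C=d^k$. It follows that $\tilde C\geq0$. Equation~(\ref{bs}) holds for $\tilde C$, since the paired strings in it are covered by Eq.~(\ref{J1}) and the others are removed by $\mathcal{P}$. Hence $\tilde C$ belongs to a backward apparatus.

For $d_B=1$ the transition probabilities depend only on $\mathcal{P}\tilde C$ (Appendix~\ref{A2}). They equal $(1-\eta)/d+\eta P(m|n)$, where $P(m|n)$ are the forward ones. Because $\Phi$ is unital (Appendix~\ref{A1}), $P(m|n)$ is a probability distribution in $n$. Its total variation distance from the uniform distribution is at most $1-1/d$. Averaging over $m$ gives Eq.~(\ref{ceil}).

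\section{Conclusions}\label{Con}

We determined all finite-dimensional apparatuses with memory that leave the Jarzynski equality or the Crooks relation intact. The answer depends on whether part of the driven system is inaccessible to the apparatus.

If there is such a part, even a single qubit, the two theorems stand or fall together. The unitality condition for one measurement is replaced by Eq.~(\ref{crit}), and the process operators of the backward apparatus are uniquely fixed. When the theorems fail, the exponential work averages of forward experiments determine the best one-sided Crooks relation exactly, and the best two-sided one up to a factor of three.

If the entire system is measured, the Jarzynski equality is strictly weaker than the Crooks relation for every $d\geq2$ and $k\geq2$. An apparatus can then pass all tests of the Jarzynski equality although no backward experiment with a universal apparatus reproduces the reweighted work statistics. The largest possible discrepancy tends to $1-1/d$ exponentially in $k$.

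We have not determined the exact maximum of $\nu_1$ at finite $k$, which lies between the values (\ref{main}) and (\ref{ceil}). Furthermore, Eq.~(\ref{stab}) involves environments of all sizes. How well a single qubit estimates the size of a violation, as opposed to detecting it, remains open, as does the extension to infinite dimensions.

\appendix

\section{Necessary condition for the Jarzynski equality}\label{A1}

Under conjugation by unitaries, the operators on $S$ and $B$ decompose into the multiples of $\one$ and the traceless operators. These two representations are irreducible and inequivalent. This has two standard consequences.

(a) If an operator has nonzero trace and is not a multiple of $\one$, its unitary conjugates span all operators. Indeed, their span is invariant and has a nonzero component in both representations.

(b) By Burnside's theorem, the maps $\mathcal{U}=U\cdot U^\dagger$ span all maps that are block diagonal in this decomposition (see also Refs.~\cite{MW,CL}). Their span therefore equals that of the map $\one\Tr(\cdot)$ and the maps $Y\Tr(Y'\,\cdot)$ with traceless $Y$ and $Y'$. We call the maps in this span {\it admissible}.

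For an operator $X$ as in Eq.~(\ref{cX}) we introduce a multilinear form $\mathcal{F}_X(Y;\mathcal{R}_1,\dots,\mathcal{R}_{k-1};Y')$. Its arguments are two operators and $k-1$ linear maps on the operators of $S$ and $B$. It is defined by its values on the factorized arguments
\begin{equation}
\begin{split}
Y&=A_1\otimes b_0\:,\qquad Y'=A'_k\otimes b'_k\:,\\
\mathcal{R}_l&=(A_{l+1}\otimes b_l)\Tr[(A'_l\otimes b'_l)\,\cdot\,]\:,
\end{split}
\label{fac}
\end{equation}
where $b_l$ and $b'_l$ act on $B$, namely
\begin{equation}
\mathcal{F}_X=c_X(\mathbf{A})\prod_{l=1}^k\Tr\,b'_lb_{l-1}\:.
\label{FX}
\end{equation}
Suppose that $X$ is a tensor product of Choi operators of completely positive maps $\mathcal{M}_j$ on $S$. Then $\mathcal{F}_X=\Tr\,Y'\mathcal{M}_k\mathcal{R}_{k-1}\cdots\mathcal{R}_1\mathcal{M}_1Y$. Such products span all $X$, and hence in general
\begin{equation}
\begin{split}
\langle r_{mn}|X|r_{mn}\rangle=\mathcal{F}_X\big(&U_0|n\rangle\langle n|U_0^\dagger;\,\mathcal{U}_1,\dots,\mathcal{U}_{k-1};\\
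&U_k^\dagger|m\rangle\langle m|U_k\big)\:.
\end{split}
\label{rXr}
\end{equation}

Now take $X=C-Q_0$. The apparatus $Q_0$ is unital and gives $\gamma_\Lambda=1$. By Eqs.~(\ref{q}) and (\ref{rXr}), the Jarzynski equality is thus equivalent to
\begin{equation}
\mathcal{F}_X\big(\one;\mathcal{U}_1,\dots,\mathcal{U}_{k-1};U_k^\dagger\rho(\tau)U_k\big)=0\:.
\end{equation}
The state $\rho(\tau)$ is not a multiple of $\one$. By (a), validity for all protocols therefore means that $\Phi(\one)=\one$ for all $U_1,\dots,U_{k-1}$. By (b), this is equivalent to
\begin{equation}
\mathcal{F}_X(\one;\mathcal{R}_1,\dots,\mathcal{R}_{k-1};Y')=0
\label{F0}
\end{equation}
for all $Y'$ and all admissible $\mathcal{R}_l$. For $d_B=1$, Eq.~(\ref{F0}) is exactly Eq.~(\ref{J1}).

For $d_B\geq2$, pick a traceless Hermitian $b\neq0$ on $B$, and consider a string as in Eq.~(\ref{bs}). In Eq.~(\ref{fac}) choose
\begin{equation}
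b_{l-1}=b'_l=\begin{cases}\one\:,&l\leq j\:,\\ b\:,&l>j\:.\end{cases}
\end{equation}
Then $Y=\one$, and $\mathcal{R}_l=\one\Tr(\cdot)$ for $l<j$. For $j\leq l\leq k-1$, both operators in $\mathcal{R}_l$ are traceless. One of them is $A_{l+1}\otimes b$. The other is $A'_j\otimes\one$ if $l=j$ and $A'_l\otimes b$ if $l>j$. All $\mathcal{R}_l$ are thus admissible, whatever the entries after $A'_j$ are. Equations~(\ref{FX}) and (\ref{F0}) give
\begin{equation}
c_X(\mathbf{A})\,d_B^{\,j}\,(\Tr b^2)^{k-j}=0\:.
\end{equation}
Since $c_{Q_0}$ vanishes on this string, so does $c_C$. This is Eq.~(\ref{bs}) for $Q=C$. Finally, $\Tr C=d^k$ holds by Eq.~(\ref{fn}), so the apparatus is reversible.

\section{Necessary condition for the Crooks relation}\label{A2}

Put $X=C_x-\tilde C_x$. By Eqs.~(\ref{pb}), (\ref{q}), and (\ref{rXr}), the Fourier transform of the Crooks relation is
\begin{equation}
\begin{split}
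\mathcal{F}_X\big(&U_0e^{-iuH_0}U_0^\dagger;\,\mathcal{U}_1,\dots,\mathcal{U}_{k-1};\\
&U_k^\dagger e^{iuH_\tau}\rho(\tau)U_k\big)=0\:.
\end{split}
\end{equation}
For small real $u\neq0$, the operators $e^{-iuH_0}$ and $e^{iuH_\tau}\rho(\tau)$ have nonzero trace and are not multiples of $\one$. By (a) and (b), $\mathcal{F}_X$ therefore vanishes for all $Y$ and $Y'$ and all admissible $\mathcal{R}_l$.

If $d_B\geq2$, choose $b_l=b'_l=b$ throughout Eq.~(\ref{fac}). The maps $\mathcal{R}_l$ are then admissible for every string $\mathbf{A}$. Hence $c_X(\mathbf{A})(\Tr b^2)^k=0$ for all $\mathbf{A}$, which gives $X=0$. For $k=1$ there are no maps $\mathcal{R}_l$, and $X=0$ follows also for $d_B=1$.

If $d_B=1$, the arguments (\ref{fac}) formed with paired strings span all $Y$ and $Y'$ and all admissible $\mathcal{R}_l$. The condition thus becomes $c_X=0$ on paired strings, that is, $\mathcal{P}X=0$. Conversely, the same spanning property and Eq.~(\ref{rXr}) show that $\langle r_{mn}|X|r_{mn}\rangle$ depends only on $\mathcal{P}X$. This proves that Eq.~(\ref{C1}) is both necessary and sufficient.

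\section{Largest exponential work average}\label{A3}

We use the following duality theorem of Gutoski and Watrous \cite{GW} (see also Ref.~\cite{CE}). Let $R$ be the process operator for one record of an apparatus. Consider all circuits that supply the inputs of the apparatus and process its outputs in temporal order, with the help of finite-dimensional auxiliary systems. The maximal probability of the record over these circuits is the least $p$ such that $R\leq pQ$ for some positive $Q$ that is normalized in the same temporal order.

Since $\Tr C=d^k$, we have $R\equiv d^{-2k}C\leq Q_0$. The operators $R$ and $Q_0-R$ hence define a backward apparatus with two records. Let $g$ be the minimum in Eq.~(\ref{Gam}). By the theorem, some circuit produces the first record with probability $d^{-2k}g$.

After purification, this circuit starts in a pure state and acts by isometries between the steps. We embed all its auxiliary spaces in one space $B$ and extend the isometries to unitaries on $S$ and $B$, which we call $U^T_{k-1},\dots,U^T_1$. We write the initial state as $U_k^T|\bar m_0\rangle$ and choose $U_0$ and $H_0$ arbitrarily. The probability of the first record is then $\sum_n\langle r_{m_0n}|R|r_{m_0n}\rangle$, and therefore
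\begin{equation}
\sum_n\langle r_{m_0n}|C|r_{m_0n}\rangle=g\:.
\end{equation}
Now take $H_\tau=h(\one-|m_0\rangle\langle m_0|)$ and let $h\to\infty$ at fixed $\beta$. Then $p_{m_0}(\tau)\to1$, and Eq.~(\ref{q}) gives $\gamma_\Lambda\to g$. This proves Eq.~(\ref{Gam}).

\section{Best backward apparatus for Eq.~(\ref{ex})}\label{A4}

Let $\Omega=\sum_i\omega^i|i\rangle\langle i|$ and $|+\rangle=d^{-1/2}\sum_i|i\rangle$. Let $V$ be the symmetric unitary matrix with elements $\langle y|V|i\rangle=\omega^{yi}/\sqrt d$, so that $V|y\rangle=\Omega^y|+\rangle$.

\subsection{Lower bound}

Let $H_0=H_\tau$ be nondegenerate and diagonal in the basis $|i\rangle$. Take diagonal unitaries $E_1,\dots,E_k$ and $\Theta_1,\dots,\Theta_{k-1}$, and put $E=E_1\cdots E_k$. Consider the protocols
\begin{equation}
U_0=E^\dagger V\:,\quad U_l=\Theta_lVE_l\:,\quad U_k=V^\dagger E_k\:,
\label{test}
\end{equation}
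where $1\leq l\leq k-1$. By Eq.~(\ref{Ly}), each $L_y$ is a multiple of $E_1\cdots E_{k-1}$. Hence $U_kL_yU_0$ is a multiple of $\one$, and $p_\Lambda(w)=q_\Lambda(w)=\delta(w)$. It follows that $\nu_\Lambda$ equals the probability of nonzero work in the backward experiment.

Fix any backward apparatus and an initial level $m$. We average the probability of returning to $m$ over independent, uniformly distributed phases in all $E_l$ and $\Theta_l$. Write $|\phi_l\rangle=E_l|+\rangle$. The first input of the apparatus is $U_k^T|m\rangle=\Omega^{-m}|\phi_k\rangle$. Returning to $m$ corresponds to finding its last output in the state $(U_0^T)^\dagger|m\rangle=\Omega^{-m}E|+\rangle$.

The intermediate propagators are $U_l^T=E_lV\Theta_l$. Each $\Theta_l$ occurs only once, and averaging over it turns the propagator into the channel
\begin{equation}
\rho\mapsto\sum_y\langle y|\rho|y\rangle\,\Omega^y|\phi_l\rangle\langle\phi_l|\Omega^{-y}\:.
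\end{equation}
This channel is implemented by a fixed operation that consumes one copy of $|\phi_l\rangle$. We combine these operations, the steps of the apparatus, and the powers $\Omega^{\pm m}$ into a single channel $\mathcal{E}_m$ from $k$ copies of $S$ to $S$. It does not depend on the $E_l$. The averaged return probability is
\begin{equation}
P_m=\overline{\langle+|E^\dagger\,\mathcal{E}_m\Big(\bigotimes_{l=1}^k|\phi_l\rangle\langle\phi_l|\Big)E|+\rangle}\:,
\end{equation}
where the bar denotes the remaining phase average.

We expand the outer vectors in the basis $|i\rangle$. The diagonal terms add up to $1/d$ because $\mathcal{E}_m$ preserves the trace. For $i\neq i'$ we have
\begin{equation}
\overline{\langle i|E_l^\dagger|i\rangle\langle i'|E_l|i'\rangle\,|\phi_l\rangle\langle\phi_l|}=\frac1d\,|i\rangle\langle i'|\:.
\end{equation}
Therefore
\begin{equation}
P_m=\frac1d+\frac1{d^{\,k+1}}\sum_{i\neq i'}\langle i|\mathcal{E}_m\big(|i\dots i\rangle\langle i'\dots i'|\big)|i'\rangle\:.
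\end{equation}
Each term of the sum has modulus at most one, by the Cauchy-Schwarz inequality applied to a Kraus representation of $\mathcal{E}_m$. Hence $P_m\leq1/d+(d-1)/d^k$ for every $m$.

The same bound holds after the thermal average over $m$. Consequently, at least one of the protocols (\ref{test}) has
\begin{equation}
\nu_\Lambda\geq1-\frac1d-\frac{d-1}{d^k}=\Big(1-\frac1d\Big)\Big(1-\frac1{d^{\,k-1}}\Big)\:.
\end{equation}

\subsection{Upper bound}

For an arbitrary protocol, Eq.~(\ref{Ly}) shows that $\Phi=\mathcal{G}_{k-1}\cdots\mathcal{G}_1$, where $\mathcal{G}_l$ has the Kraus operators $\sum_i\omega^{-yi}\langle y|U_l|i\rangle\,|i\rangle\langle i|$. These channels commute. Let $\mathcal{D}$ denote complete dephasing in the basis $|i\rangle$, so that $\mathcal{G}_l\mathcal{D}=\mathcal{D}\mathcal{G}_l=\mathcal{D}$.

We construct a backward apparatus from the stochastic phase gate of Ref.~\cite{VMC}. It first moves its input into the memory. Before each propagator $U_l^T$, it draws $y$ uniformly at random and prepares $S$ in $|y\rangle$. After the propagator, it applies $\Omega^{-y}$ to $S$, subtracts the label of the memory from that of $S$, and measures $S$ with result $s$. The resulting Kraus operator on the memory is
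\begin{equation}
\frac1{\sqrt d}\sum_i\omega^{-y(i+s)}\langle y|U_l|i+s\rangle\,|i\rangle\langle i|\:.
\end{equation}
If $s\neq0$, the apparatus also applies $\mathcal{D}$ to the memory. After summation over $y$, the result $s=0$ contributes $\mathcal{G}_l/d$, and every other result contributes $\mathcal{D}/d$. At its last step the apparatus returns the memory to $S$. Its overall channel is
\begin{equation}
\tilde\Phi=d^{\,1-k}\Phi+(1-d^{\,1-k})\mathcal{D}\:.
\label{Pt}
\end{equation}

Since $L_y^T=L_y$, the transition probabilities in Eq.~(\ref{q}) are those of a backward experiment with the channel $\Phi$. Hence $\nu_\Lambda$ is at most the largest trace distance between $\Phi(\rho)$ and $\tilde\Phi(\rho)$ over all states $\rho$.

The channel $\Phi$ multiplies $\rho$ entrywise by a positive matrix $G$ with unit diagonal, so that $G\leq d\one$. By the Schur product theorem, $\Phi(\rho)\leq d\,\mathcal{D}(\rho)$. Thus $\mathcal{D}(\rho)$ is a mixture that contains $\Phi(\rho)$ with weight $1/d$, and the trace distance of the two is at most $1-1/d$. With Eq.~(\ref{Pt}) we obtain $\nu_\Lambda\leq(1-1/d)(1-d^{\,1-k})$ for every protocol. This completes the proof of Eq.~(\ref{main}).

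\begin{thebibliography}{99}
\bibitem{J} C. Jarzynski, Phys. Rev. Lett. {\bf 78}, 2690 (1997).
\bibitem{C} G. E. Crooks, Phys. Rev. E {\bf 60}, 2721 (1999).
\bibitem{K} J. Kurchan, arXiv:cond-mat/0007360.
\bibitem{T} H. Tasaki, arXiv:cond-mat/0009244.
\bibitem{TLH} P. Talkner, E. Lutz, and P. H\"anggi, Phys. Rev. E {\bf 75}, 050102(R) (2007).
\bibitem{CTH09} M. Campisi, P. Talkner, and P. H\"anggi, Phys. Rev. Lett. {\bf 102}, 210401 (2009).
\bibitem{EHM} M. Esposito, U. Harbola, and S. Mukamel, Rev. Mod. Phys. {\bf 81}, 1665 (2009).
\bibitem{CHT11} M. Campisi, P. H\"anggi, and P. Talkner, Rev. Mod. Phys. {\bf 83}, 771 (2011).
\bibitem{CTH10} M. Campisi, P. Talkner, and P. H\"anggi, Phys. Rev. Lett. {\bf 105}, 140601 (2010); Phys. Rev. E {\bf 83}, 041114 (2011).
\bibitem{MT} Y. Morikuni and H. Tasaki, J. Stat. Phys. {\bf 143}, 1 (2011).
\bibitem{R} A. E. Rastegin, J. Stat. Mech. (2013) P06016.
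\bibitem{ALMZ} T. Albash, D. A. Lidar, M. Marvian, and P. Zanardi, Phys. Rev. E {\bf 88}, 032146 (2013).
\bibitem{W} G. Watanabe, B. P. Venkatesh, P. Talkner, M. Campisi, and P. H\"anggi, Phys. Rev. E {\bf 89}, 032114 (2014); arXiv:1312.7104.
\bibitem{SU} T. Sagawa and M. Ueda, Phys. Rev. Lett. {\bf 104}, 090602 (2010).
\bibitem{PP} K. Prech and P. P. Potts, arXiv:2306.12281.
\bibitem{H} Z. Huang, arXiv:2201.08691; arXiv:2305.03965.
\bibitem{GW} G. Gutoski and J. Watrous, in {\it Proceedings of the 39th ACM Symposium on Theory of Computing} (ACM, New York, 2007), p. 565.
\bibitem{CDP} G. Chiribella, G. M. D'Ariano, and P. Perinotti, Phys. Rev. A {\bf 80}, 022339 (2009).
\bibitem{Hardy} L. Hardy, arXiv:2104.00071; arXiv:2603.12076.
\bibitem{G} G. Gour, IEEE Trans. Inf. Theory {\bf 65}, 5880 (2019).
\bibitem{Milz} S. Milz, K. Simonov, Z. Zimbor\'as, T. Guha, S. Roy, and G. Chiribella, arXiv:2609.15829.
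\bibitem{CE} G. Chiribella and D. Ebler, New J. Phys. {\bf 18}, 093053 (2016).
\bibitem{CL} G. Chiribella and Z. Liu, Commun. Phys. {\bf 5}, 190 (2022).
\bibitem{A} L. Apadula, A. Bisio, G. Chiribella, P. Perinotti, and K. Simonov, arXiv:2602.00856.
\bibitem{C08} G. E. Crooks, Phys. Rev. A {\bf 77}, 034101 (2008).
\bibitem{NC} M. A. Nielsen and I. L. Chuang, Phys. Rev. Lett. {\bf 79}, 321 (1997).
\bibitem{VMC} G. Vidal, L. Masanes, and J. I. Cirac, Phys. Rev. Lett. {\bf 88}, 047905 (2002).
\bibitem{MW} C. B. Mendl and M. M. Wolf, Commun. Math. Phys. {\bf 289}, 1057 (2009).
\end{thebibliography}
\end{document}
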